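\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}

\newcommand{\la}{\lambda}
\newcommand{\vv}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\iy}{\infty}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf An inverse problem for non-self-adjoint Sturm--Liouville operators

on the half-line: every meromorphic function is a Weyl function}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We study Sturm--Liouville operators on the half-line with complex potentials and compact
resolvent. Every meromorphic function is shown to be the Weyl function of such an operator. The potential
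can be prescribed arbitrarily on any bounded interval, and beyond it can be taken smooth and of order $O(x^s)$
for any $s > 2$. Hence the Borg--Marchenko theorem fails in this class, and any two disjoint discrete sets are
the Dirichlet and Neumann spectra of infinitely many potentials.

\vspace{1cm}

{\large \bf 1. Introduction} \\

This paper deals with the operator $L = L(q)$ generated in $L_2(0, \iy)$ by the differential expression
\begin{equation} \label{eqv}
    \ell(y) := -y'' + q(x) y, \quad x > 0,
\end{equation}
and the boundary condition
\begin{equation} \label{BC}
    y(0) = 0.
\end{equation}
The potential $q$ is complex-valued and integrable on every bounded interval. The domain of $L$ consists of
all $y \in L_2(0, \iy)$ such that $y$ and $y'$ are locally absolutely continuous on $[0, \iy)$,
$\ell(y) \in L_2(0, \iy)$, and \eqref{BC} holds.

For real potentials, inverse spectral theory rests on the theorem of Borg and Marchenko \cite{Borg, Mar}:
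the Weyl function determines $q$, whatever the behavior of $q$ at infinity. If the spectrum is discrete, then two spectra
determine $q$ as well. The data which can occur are described in \cite{GL, LG}, and local versions of the
uniqueness theorem are given in \cite{Sim, GS, Ben}.

The Weyl function also makes sense for complex potentials \cite{Sims, BMEP, DG}, and uniqueness has been proved
in several non-self-adjoint settings. These include integrable potentials \cite{FY01}, potentials whose values satisfy
a half-plane condition \cite{BPW}, matrix operators \cite{FY07}, and the matrix quadratic pencils with integrable
coefficients of Bondarenko and Freiling \cite{BF}, whose work is our starting point. Each of these theorems restricts
the coefficients at infinity. There are also uniqueness theorems for other data, namely Marchenko's generalized spectral
function \cite{Mar} and the spectral pair of Pushnitski and \v{S}tampach \cite{PS}.

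Our aim is to decide whether restrictions at infinity are needed for the Weyl function, and which functions occur
when they are dropped. We answer both questions completely for operators with compact resolvent.

We need a few definitions. We write $q \in \mathcal{D}$ if $L(q)$ has regular points and its resolvent is compact.
For a regular point $\la$, the equation $\ell(y) = \la y$ has exactly one solution
$\Phi(\cdot, \la) \in L_2(0, \iy)$ with $\Phi(0, \la) = 1$. It is the \textit{Weyl solution}, and
$M(\la) := \Phi'(0, \la)$ is the \textit{Weyl function}. For $q \in \mathcal{D}$, the function $M$ is meromorphic in
the whole plane. The problem under consideration is

\medskip

{\bf Inverse Problem 1.} {\it Given a meromorphic function $M_0(\la)$, find a potential $q \in \mathcal{D}$
whose Weyl function is $M_0$.}

\medskip

The main result (Theorem~\ref{thm:main}) states that {\it Inverse Problem 1 is solvable for every $M_0$, and its solution
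can be prescribed at will on any interval $[0, X_0]$}. Beyond this interval the solution is smooth and is $O(x^s)$,
with any given $s > 2$. Thus the Weyl function says nothing about the potential on any bounded interval, and the Dirichlet and Neumann spectra
are subject to no asymptotic law. For instance, there are smooth potentials which vanish on $[0, 1]$ and have
the same Weyl function as the harmonic oscillator. We know of no earlier example of two potentials in $\mathcal{D}$
with the same Weyl function.

The usual methods of inverse spectral theory depend on the asymptotics of $M$ and are not available here. We follow the solution with initial data
$(1, M_0(\la))$, and we continue the potential so that this solution behaves as a decaying one on larger and larger squares
of the $\la$-plane. The obstacle is the set of poles of a certain quotient associated with the solution. These poles must be
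removed by a piece of the potential whose contribution to the resolvent has a bound independent of their number.
We achieve this by removing them one half-plane at a time.

Several ingredients are classical. We use the reduction to a canonical system \cite{dB}, the weighted Hardy inequality
\cite{CE, Muck}, and continued fractions together with the sorting property of the Toda flow found by Moser \cite{Mos}.
Complex potentials with unusual spectra have been built by successive distant insertions in \cite{Bog}.

Section 2 collects preliminary facts and introduces a discrete model of the equation. Section 3 shows that
uniqueness survives under a bound for the resolvent on a single ray. Section 4 contains the main step of the construction,
and Section 5 solves Inverse Problem 1. The passage from the discrete model to a potential is proved in the Appendix.

\bigskip

{\large \bf 2. Preliminaries}

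\bigskip

In this section, we relate the Weyl function to the spectra, give a test for $q \in \mathcal{D}$, and describe
the discrete model.

Let $C(x, \la)$ and $S(x, \la)$ solve $\ell(y) = \la y$ with $C(0, \la) = S'(0, \la) = 1$ and $C'(0, \la) = S(0, \la) = 0$.
Put $w_0 = \chi C(\cdot, 0)$, where $\chi$ is smooth, has compact support and equals $1$ near $0$.
Then $\ell(w_0) \in L_2(0, \iy)$, and at every regular point
\begin{equation} \label{Phi}
    \Phi = C + M S = w_0 - (L - \la)^{-1} (\ell(w_0) - \la w_0).
\end{equation}

\begin{lem} \label{lem:spec}
Let $q \in \mathcal{D}$. Then $M = \Delta_1 / \Delta_0$, where $\Delta_0$ and $\Delta_1$ are entire and have no common zeros.
The eigenvalues of $L$ are the zeros of $\Delta_0$. If \eqref{BC} is replaced by $y'(0) = h y(0)$, then the eigenvalues are the zeros of
$\Delta_1 - h \Delta_0$. In both cases the algebraic multiplicities equal the orders of the zeros.
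\end{lem}

\begin{proof}
By \eqref{Phi}, $\Phi$ is meromorphic with values in $L_2(0, \iy)$, so $M$ is meromorphic.
The function $v = \Delta_0 \Phi = \Delta_0 C + \Delta_1 S$ is entire with values in $L_2(0, X)$ for each $X$.
Hence it is entire with values in $L_2(0, \iy)$. If all solutions were square integrable for one $\la$, the same would hold
for all $\la$, because Weyl's proof by variation of constants does not use the reality of $q$. Then $L$ would have no regular points.
So every square integrable solution is a multiple of $v$. By induction, the square integrable associated functions are linear
combinations of the derivatives $\partial_{\la}^j v$. It remains to note that $v(0, \la) = \Delta_0(\la)$ and $v'(0, \la) = \Delta_1(\la)$.
\end{proof}

Until the end of this section, $M_0$ is a fixed meromorphic function, regular at $\la = 0$. For any potential $q$, put
$$
    u = C + M_0 S, \qquad \psi(x) = u(x, 0), \qquad \vv(x) = S(x, 0), \qquad \si(x) = \int_0^x |\vv(t)|^2 \, dt.
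$$
Then $\psi \vv' - \psi' \vv = 1$.

\begin{lem} \label{lem:comp}
Suppose that $\psi \in L_2(0, \iy)$, and that $\si(x) \to \iy$ and $\si(x) \int_x^{\iy} |\psi|^2 \, dt \to 0$ as $x \to \iy$.
Then $q \in \mathcal{D}$, zero is a regular point, and $L^{-1} = K$, where
$$
    (K g)(x) = \psi(x) \int_0^x \vv g \, dt + \vv(x) \int_x^{\iy} \psi g \, dt.
$$
\end{lem}

\begin{proof}
By the Hardy inequality \cite{CE, Muck}, the operator $g \mapsto \psi(x) \int_X^x \vv g \, dt$ in $L_2(X, \iy)$ has norm at most
$$
    2 \sup_{x > X} \Bigl( \int_X^x |\vv|^2 \, dt \int_x^{\iy} |\psi|^2 \, dt \Bigr)^{1/2}.
$$
The same is true of its transpose. So the part of the kernel of $K$ on $(X, \iy)^2$ gives an operator whose norm tends to zero
as $X \to \iy$. The rest of the kernel is square integrable. Hence $K$ is compact. Differentiation gives $L K g = g$,
and $L$ is injective because $\vv \notin L_2(0, \iy)$.
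\end{proof}

Put $Z_1 = u \vv' - u' \vv$ and $Z_2 = u' \psi - u \psi'$. Then
\begin{equation} \label{Z}
    u = Z_1 \psi + Z_2 \vv, \qquad Z_1' = \la \vv u, \qquad Z_2' = -\la \psi u, \qquad Z_1(0, \la) = 1.
\end{equation}
Thus the column $Z = (Z_1, Z_2)^T$ solves the canonical system
\begin{equation} \label{can}
    Z' = \la N(\psi(x), \vv(x)) Z, \qquad
    N(\psi, \vv) := \begin{bmatrix} \vv \psi & \vv^2 \\ -\psi^2 & -\vv \psi \end{bmatrix}.
\end{equation}
Note that $N^2 = 0$ and $\| N \| = |\psi|^2 + |\vv|^2$.

A \textit{state} is a pair $(F, \si)$, where $F(\la)$ is meromorphic and regular at zero, and $\si > 0$. We call $\si$ the
\textit{mass}. Since $Z_1(x, 0) = 1$ and $Z_2(x, 0) = 0$, a potential has at each point $x > 0$ the state
$(F(x, \cdot), \si(x))$, where
$$
    F(x, \la) := \frac{Z_2(x, \la)}{\la Z_1(x, \la)}.
$$
An entire matrix $T(\la)$ with $\det T = 1$ and $T(0) = I$ acts on such functions by the rule
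$$
    T[F] := \frac{\la^{-1} T_{21} + T_{22} F}{T_{11} + \la T_{12} F}.
$$
The function $F(x, \cdot)$ evolves by the action of the transfer matrices of \eqref{can}.

This action is continuous in the following sense. {\it If $T_{\nu} \to T$ locally uniformly and $T[F]$ has no poles on
a compact set $\Pi$, then $T_{\nu}[F] \to T[F]$ uniformly on $\Pi$.} To see this, write $F = A / B$ with entire $A$ and $B$
without common zeros. Then $T (B, \la A)^T = (B_1, \la A_1)^T$ with entire $A_1$ and $B_1$, and $B_1$ does not vanish on $\Pi$.
The corresponding pairs for $T_{\nu}$ converge locally uniformly to $(A_1, B_1)$.

We now define the discrete model. A \textit{chain} is a finite sequence of vectors $y_j = (\psi_j, \vv_j) \in \mathbb{C}^2$,
$j = \overline{1, n}$. Its transfer matrix is
$$
    T(\la) = (I + \la N(y_n)) \cdots (I + \la N(y_1)).
$$
We say that the chain carries a state $(F, \si)$ to the state $(T[F], \si + \sum_j |\vv_j|^2)$ at the \textit{cost}
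\begin{equation} \label{cost}
    \beta = \max_{k} \Bigl( \si + \sum_{j \le k} |\vv_j|^2 \Bigr) \sum_{j \ge k} |\psi_j|^2.
\end{equation}
The cost imitates the quantity in Lemma~\ref{lem:comp}. Since the mass does not decrease, the cost of two chains applied in succession
is at most the sum of their costs. A single vector $(\psi, \vv)$ acts by
\begin{equation} \label{one}
    F \mapsto \frac{(1 - \la \vv \psi) F - \psi^2}{1 + \la \vv \psi + \la^2 \vv^2 F}.
\end{equation}

Fix $s > 2$ and $\kappa \in (1, s/2)$, and put
$$
    k(x) = (1 + x)^{\kappa}, \qquad q_*(x) = -k^2 + k^{1/2} (k^{-1/2})''.
$$
A \textit{model potential} is one that coincides with $q_*$ for large $x$. The equation $y'' = q_* y$ has the square integrable
solutions $k^{-1/2} \exp(\pm i \int k \, dx)$. So, for a model potential, the coefficient of \eqref{can} is integrable on the half-line,
and the transfer matrix over $[0, x]$ converges locally uniformly as $x \to \iy$. Therefore a model potential has a
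\textit{state at infinity}.

\begin{thm} \label{thm:real}
Let $q$ be a model potential. Let a chain carry its state at infinity to $(F_1, \si_1)$ at cost $\beta$, and let $\Pi$ be a compact set
free from poles of $F_1$. Then, for each $\eta > 0$, there are arbitrarily large $X$ and model potentials $\tilde q$ with the following properties:

$(i_1)$ $\tilde q - q \in C_0^{\iy}(X, \iy)$, and $|\tilde q(x)| \le x^s$ for $x \ge X$;

$(i_2)$ the state at infinity of $\tilde q$ differs from $(F_1, \si_1)$ by less than $\eta$, the first components being compared
uniformly on $\Pi$;

$(i_3)$ $\tilde \si(x) \int_x^{\iy} |\tilde \psi|^2 \, dt < \beta + \eta$ for $x \ge X$.
\end{thm}

Here and below, a tilde marks the objects belonging to $\tilde q$. The proof of Theorem~\ref{thm:real} is independent of the
rest of the argument, and we postpone it to the Appendix.

\bigskip

{\large \bf 3. Uniqueness theorem}

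\bigskip

In this section, we show what any counterexample to uniqueness must look like. The result is a variant of those in \cite{Ben, BPW},
and the proof follows Bennewitz \cite{Ben}. Compactness of the resolvent is not assumed.

\begin{thm} \label{thm:uniq}
Suppose that all sufficiently distant points of a ray $\arg \la = \alpha \in (0, 2\pi)$ are regular for $L$ and $\tilde L$, and that,
at these points, $M = \tilde M$ and
\begin{equation} \label{tame}
    \| (L - \la)^{-1} \| \le \exp(c |\la|^{1/2}), \qquad \| (\tilde L - \la)^{-1} \| \le \exp(c |\la|^{1/2})
\end{equation}
with some $c > 0$. Then $q = \tilde q$ almost everywhere.
\end{thm}

\begin{proof}
Let $\la = \rho^2$ and $\tau = \Im \rho \ge 0$. Uniformly on bounded intervals we have (see \cite[Section 1.1]{FY01})
$$
    S(x, \la) = \rho^{-1} \sin \rho x + O(\rho^{-2} e^{\tau x}), \qquad C(x, \la) = O(e^{\tau x}).
$$
For $X > 1$, let $\Phi_X = C + M_X S$ be the solution vanishing at $X$. The same asymptotics, applied from the point $X$,
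give $\Phi_X(x, \la) = O(e^{-\tau x})$ on $[0, X]$ along the ray. Also $\| S \|_{L_2(0, X)} \ge e^{\tau (X - 1)}$ far out on the ray.
By \eqref{Phi} and \eqref{tame}, $\| \Phi \| \le e^{(c + 1) |\rho|}$ there. Since $\Phi - \Phi_X = (M - M_X) S$, we get
$$
    M - M_X = O\bigl( e^{(c + 1)|\rho| - \tau (X - 1)} \bigr).
$$
Fix $x > 0$ and take $X > x$ so large that $M_X - \tilde M_X = O(e^{-2 \tau x})$ on the ray. The entire function
$$
    \mathcal{P}(\la) := C \tilde S - S \tilde C = \Phi_X \tilde S - S \tilde \Phi_X + (\tilde M_X - M_X) S \tilde S
$$
has order at most $1/2$. It is $O(\rho^{-1})$ on our ray and on the positive half-axis. These two rays divide the plane into angles
of opening less than $2\pi$, so $\mathcal{P} \equiv 0$ by the theorems of Phragm\'en--Lindel\"of and Liouville.
Thus $C / S = \tilde C / \tilde S$ for all $x$. Differentiation in $x$ gives $S^2 = \tilde S^2$, whence $q = \tilde q$.
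\end{proof}

\bigskip

{\large \bf 4. Main step for Inverse Problem 1}

\bigskip

In this section, we work with chains only. We call a state $(F, \si)$ \textit{$r$-admissible} if
$$
    r^2 \si |F(\la)| < 1 \quad \mbox{on the square} \quad |\Re \la| \le 2 r, \ |\Im \la| \le 2 r.
$$
Every state is $r$-admissible for small $r$. We are going to double $r$ at a cost which does not depend on the behavior of $F$
outside the square. Two operations are used. The first subtracts a polynomial from $F$ and multiplies the result by an exponential.

\begin{lem} \label{lem:shear}
Let $g$ be a polynomial of degree at most $P$, $P \ge 1$, with $|g(\la)| \le 3$ for $|\la| \le 1$.
Let $b \in \mathbb{C}$ and $0 < \eps \le 1/72$. Then there is a sequence of chains whose transfer matrices converge locally uniformly
to a matrix $T$ with
$$
    T[F] = e^{-b \la} (F - g) \quad \mbox{for all } F.
$$
If the initial mass is at most $2$, each of these chains costs less than $5 \eps^{-2}$, and the final mass lies strictly between
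$2$ and $2 \eps^{-1} \exp(\eps (36 P + |b|))$.
\end{lem}

\begin{proof}
1. We represent $g = \sum g_n \la^n$ as an integral of exponentials along a path. Cauchy's inequalities give $|g_n| \le 3$.
Split the indices into the blocks $I_0 = \{ 0 \}$ and $I_l = \{ n \colon 2^{l-1} \le n < 2^l \}$, $1 \le l \le l_*$,
where $2^{l_* - 1} \le P < 2^{l_*}$.

Define a path $\alpha(t)$, $0 \le t \le t_*$, of unit speed, as follows. For $l = 0, 1, \dots, l_*$ in turn, it goes from $0$ to $2^l$,
once around the circle $|\alpha| = 2^l$, and back to $0$. Finally, it goes along a segment from $0$ to $b$.
The $l$-th loop is shorter than $9 \cdot 2^l$, so it ends before the time $18 \cdot 2^l$. Hence $8 < t_* \le 36 P + |b|$.
Put
$$
    w(t) = \frac{1}{2 \pi \cdot 2^l} \sum_{n \in I_l} g_n \, n! \, \alpha(t)^{-n}
$$
on the $l$-th circle, and $w(t) = 0$ on the segments. Expanding the exponential, we obtain
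\begin{equation} \label{repg}
    g(\la) = \int_0^{t_*} w(t) e^{\alpha(t) \la} \, dt.
\end{equation}
For $n \ge 1$ we have $n! \le ((n + 1)/2)^n \le e (n/2)^n$. Therefore $|w| \le 2^{-2^{l-1}}$ on the $l$-th circle, and this
is also true for $l = 0$. Since $2^{l-1} > t/36$ there, we get $|w(t)| \le e^{-t/72}$.

2. Consider the system
\begin{equation} \label{tri}
    \frac{dZ}{dt} = \la \mathcal{N}(t) Z, \qquad
    \mathcal{N}(t) = \begin{bmatrix} \alpha'(t)/2 & 0 \\ -w(t) & -\alpha'(t)/2 \end{bmatrix}.
\end{equation}
The quotient $F = Z_2 / (\la Z_1)$ satisfies $(e^{\alpha \la} F)' = -w e^{\alpha \la}$. By \eqref{repg}, the transfer matrix $T$
of \eqref{tri} over $[0, t_*]$ acts as required. Furthermore, $\mathcal{N} = N(y^1) + N(y^2) + N(y^3)$, where
$$
    y^1 = \Bigl( \frac{\alpha'}{4} e^{-\eps t/2}, \, e^{\eps t/2} \Bigr), \qquad
    y^2 = \Bigl( \frac{i \alpha'}{4} e^{-\eps t/2}, \, -i e^{\eps t/2} \Bigr), \qquad
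    y^3 = (\sqrt{w}, 0).
$$
Divide $[0, t_*]$ into equal steps of length $h$. At each node $t$ in turn, append the vectors $\sqrt{h}\, y^1(t)$,
$\sqrt{h}\, y^2(t)$, $\sqrt{h}\, y^3(t)$ to the chain. Their product is $I + h \la \mathcal{N}(t) + O(h^2)$, and $\mathcal{N}$ is
bounded and piecewise continuous. So the transfer matrices of these chains tend to $T$ as $h \to 0$.

The sums in \eqref{cost} are Riemann sums. The density for $|\vv|^2$ equals $2 e^{\eps t}$, and the density for $|\psi|^2$ is
at most $2 e^{-\eps t}$. Hence the final mass tends to $\si + 2 \eps^{-1} (e^{\eps t_*} - 1)$, and the upper limit of the cost is at most
$$
    \sup_{t \ge 0} \, (2 + 2 \eps^{-1} e^{\eps t}) \cdot 2 \eps^{-1} e^{-\eps t} < 5 \eps^{-2}.
$$
Both assertions follow for small $h$.
\end{proof}

The second operation removes poles whose residues have widely different sizes. In the next lemma, all quantities depend on
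a parameter $a \to +\iy$. The sign $\asymp$ denotes two-sided bounds with positive constants independent of $a$.

\begin{lem} \label{lem:poles}
Let $\mu_1^0, \dots, \mu_n^0$ be distinct nonzero numbers, and let $\tau_1 < \dots < \tau_n$. Suppose that
$$
    R(\la) = \sum_{j = 1}^n \frac{c_j}{1 - \la / \mu_j}, \qquad \mu_j \to \mu_j^0, \qquad |c_j| \asymp e^{-a \tau_j}.
$$
Then, for large $a$, there is a chain $(\psi_j, \vv_j)$, $j = \overline{1, n}$, such that
$$
    T[R] = 0, \qquad |\psi_j|^2 \asymp e^{-a \tau_j}, \qquad \vv_j \psi_j \to 1 / \mu_j^0.
$$
Moreover, if $\Pi$ is a fixed compact set and $E$ is a meromorphic function, regular at zero, with $\max_{\Pi} |E| = o(e^{-a \tau_n})$, then
$T[R + E] = O(\max_{\Pi} |E|)$ on $\Pi$.
\end{lem}

\begin{proof}
Write $R = A / B$, where $B = \prod_j (1 - \la / \mu_j)$ and $\deg A \le n - 1$. Then $|A(\mu_j)| \asymp |c_j|$.
Define $c$ and $\mu$ by
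$$
    c \mu = \sum_j c_j \mu_j, \qquad c \mu^2 = \sum_j c_j \mu_j^2.
$$
Then $c / c_1 \to 1$ and $\mu \to \mu_1^0$. Put $p = 1 - \la / \mu$. By the choice of $c$ and $\mu$, we have
$R - c/p = O(\la^{-3})$ as $\la \to \iy$. Choose the first vector so that $\psi_1^2 = c$ and $\vv_1 \psi_1 = 1 / \mu$.
The matrix $I + \la N(\psi_1, \vv_1)$ takes $(B, \la A)^T$ to $(B_1, \la A_1)^T$, where
\begin{equation} \label{AB}
    A_1 = p A - c B, \qquad B_1 = \Bigl( 1 + \frac{\la}{\mu} \Bigr) B + \frac{\la^2 A}{c \mu^2},
    \qquad p B_1 = B + \frac{\la^2 A_1}{c \mu^2}.
\end{equation}
Since $A_1 = p B (R - c/p)$, we have $\deg A_1 \le n - 2$, and $A_1 / c \to 0$ as $a \to \iy$. The last identity in \eqref{AB} now shows
that $\deg B_1 \le n - 1$ and $B_1 \to \prod_{j \ge 2} (1 - \la / \mu_j^0)$. As $B_1(0) = 1$, we get
$$
    B_1 = \prod_{j = 2}^n (1 - \la / \mu_j'), \qquad
    \frac{A_1}{B_1} = \sum_{j = 2}^n \frac{c_j'}{1 - \la / \mu_j'}, \qquad \mu_j' \to \mu_j^0.
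$$
Use the third identity of \eqref{AB} at $\mu_j'$ and the second one at $\mu_j$. This gives
$$
    |c_j'| \asymp |A_1(\mu_j')| \asymp |c B(\mu_j')| \asymp |c| \, |\mu_j' - \mu_j| \asymp |c B_1(\mu_j)| \asymp |A(\mu_j)| \asymp |c_j|.
$$
So $A_1 / B_1$ satisfies the hypothesis with $n - 1$ poles. After $n$ steps we obtain the required chain, and
$T (B, \la A)^T = (1, 0)^T$.

Since $\det T = 1$, the last equality gives $T_{22} = B$ and $T_{11} B + \la T_{12} A = 1$. Consequently,
$$
    T[R + E] = \frac{B^2 E}{1 + \la T_{12} B E}.
$$
The polynomial $T_{12}$ has degree at most $n$ and vanishes at zero, and $T_{12}(\mu_j) = (\mu_j A(\mu_j))^{-1} = O(e^{a \tau_n})$.
By Lagrange interpolation, $T_{12} = O(e^{a \tau_n})$ on $\Pi$. This proves the last assertion.
\end{proof}

We can now carry out the main step.

\begin{thm} \label{thm:step}
There is an absolute constant $C_*$ with the following property. Every $r$-admissible state $(F, \si)$ is carried by some chain,
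at a cost less than $C_* r^{-2}$, to a $2r$-admissible state of mass greater than $2 \si$.
\end{thm}

\begin{proof}
1. Replace $\la$, $F$, $\psi$, $\vv$ by $\la / r$, $r^2 \si F$, $r \si^{1/2} \psi$, $\si^{-1/2} \vv$. This preserves \eqref{one},
divides masses by $\si$ and multiplies costs by $r^2$. So we may assume that $r = \si = 1$.

Let $\Pi(d_0, d_1, d_2, d_3)$ be the rectangle given by $\Re (i^{-l} \la) \le d_l$, $l = \overline{0, 3}$. Put
\begin{gather*}
    \Pi_0 = \Pi(2, 2, 2, 2), \qquad \Pi_1 = \Pi(5, \tfrac74, \tfrac74, \tfrac74), \qquad \Pi_2 = \Pi(\tfrac{19}4, 5, \tfrac32, \tfrac32), \\
    \Pi_3 = \Pi(\tfrac92, \tfrac{19}4, 5, \tfrac54), \qquad \Pi_4 = \Pi(\tfrac{17}4, \tfrac92, \tfrac{19}4, 5).
\end{gather*}
All these rectangles contain the unit disk, and $\Pi_4 \supset \Pi(4, 4, 4, 4)$. It is enough to prove the following claim for
$m = \overline{0, 3}$.

\smallskip

{\it If $|F| < 1$ on $\Pi_m$, then some chain, whose cost is less than an absolute constant, carries $(F, 1)$ to a state $(F_1, \si_1)$ with
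$\si_1 > 2$ and $\si_1 |F_1| < 1/4$ on $\Pi_{m+1}$.}

\smallskip

Indeed, we apply the claim four times, normalizing the mass to $1$ each time, and add the costs.

Fix $m$. Let $U$ be the rectangle obtained from $\Pi_{m+1}$ by increasing each $d_l$ by $1/4$. Then
\begin{equation} \label{U}
    U \subset \{ |\la| < 8 \}, \qquad U \setminus \Pi_m \subset \{ \Re (i^{-m} \la) > 5/4 \}.
\end{equation}
There is an absolute constant $\delta \in (0, 1)$ such that every function $f$ holomorphic on $U$ admits, for each $P$, a polynomial $g$
of degree at most $P$ with
\begin{equation} \label{BW}
    \max_{\Pi_{m+1}} |f - g| \le \delta^{-1} e^{-\delta P} \max_U |f|.
\end{equation}
To see this, write Cauchy's integral over $\partial U$. For $\zeta$ on the $l$-th side of $U$, expand $(\zeta - \la)^{-1}$ in powers of
$\la - z$, where $z = -100 \, i^l$. If $d_l$ refers to $\Pi_{m+1}$, then $|\zeta - z| \ge 100 + d_l + 1/4$, while
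$|\la - z| \le 100 + d_l + 1/8$ on $\Pi_{m+1}$. Truncating these geometric series gives \eqref{BW}.

2. We first make all poles of $F$ simple. The vector $(0, \vv)$ has zero cost and replaces $F$ by $F / (1 + \vv^2 \la^2 F)$.
The poles of this function are simple unless $-\vv^{-2}$ is one of the countably many critical values of $\la^2 F$.
Choose such a $\vv$ so small that the mass is at most $2$ and the new function, again denoted by $F$, still satisfies $|F| < 1$ on $\Pi_m$.

Let $\mu_1, \dots, \mu_n$ be the poles of $F$ in $U$, and let $c_j / (1 - \la / \mu_j)$ be its principal parts there. By \eqref{U}, we can choose
a unimodular $\omega$ near $i^{-m}$ and number the poles so that the numbers $\tau_j = \Re (\omega \mu_j)$ satisfy
$$
    5/4 < \tau_1 < \dots < \tau_n < 8.
$$
For a large parameter $a$, put
$$
    R(\la) = \sum_{j = 1}^n \frac{c_j e^{-a \omega \mu_j}}{1 - \la / \mu_j}, \qquad f(\la) = F(\la) - e^{a \omega \la} R(\la).
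$$
If there are no poles, then $R = 0$, and the use of Lemma~\ref{lem:poles} below is omitted. From now on, the constants in $O(\cdot)$ may depend on $F$,
but not on $a$. We have
$$
    f = \Bigl( F - \sum_j \frac{c_j}{1 - \la / \mu_j} \Bigr) + \sum_j c_j \frac{1 - e^{a \omega (\la - \mu_j)}}{1 - \la / \mu_j}.
$$
So $f$ is holomorphic on $U$, and $f = O(e^{8a})$ there. On the unit disk, $e^{a \omega \la} R = O(e^{-a/4})$, so $|f| \le 2$ for large $a$.
Apply \eqref{BW} with $P = \lceil 28 a / \delta \rceil$. We obtain a polynomial $g$ such that $f - g = O(e^{-20 a})$ on $\Pi_{m+1}$.
In particular, $|g| \le 3$ on the unit disk for large $a$.

3. Apply Lemma~\ref{lem:shear} with this $g$, with $b = a \omega$, and with the absolute constant $\eps = \delta / 1100$.
For $a \ge 1$ we have $\eps (36 P + a) \le a$. So the chains of the lemma cost less than $5 \eps^{-2}$ and lead to a mass $\si'$ with
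$2 < \si' < 2 \eps^{-1} e^a$. Their limit matrix takes $F$ to
$$
    e^{-a \omega \la} (F - g) = R + E, \qquad E = e^{-a \omega \la} (f - g) = O(e^{-12 a}) \quad \mbox{on } \Pi_{m+1}.
$$

Next, apply the chain of Lemma~\ref{lem:poles} for $R$. In it, $|\psi_j|^2 \asymp e^{-a \tau_j}$ and $|\vv_j|^2 \asymp e^{a \tau_j}$.
Since $\si' = o(e^{a \tau_1})$ and the $\tau_j$ increase strictly,
$$
    \Bigl( \si' + \sum_{j \le k} |\vv_j|^2 \Bigr) \sum_{j \ge k} |\psi_j|^2 = (1 + o(1)) |\vv_k \psi_k|^2 \to |\mu_k|^{-2} < 1.
$$
Hence this chain costs less than $1$ for large $a$. The final mass is $O(e^{8a})$, and the final function is $O(e^{-12 a})$ on $\Pi_{m+1}$.
Fix $a$ so large that the product of these two bounds is less than $1/8$. Then replace the limit matrix of Lemma~\ref{lem:shear} by a sufficiently
close chain. By the continuity of the action, the claim holds, with total cost less than $5 \eps^{-2} + 1$.
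\end{proof}

{\it Remark.} The number of poles and the sizes of their residues affect only the choice of $a$. They do not affect the bound for the cost.
The factor $e^{-a \omega \la}$ can make the residues small only in a half-plane, and this is why four sub-steps are needed.

\bigskip

{\large \bf 5. Constructive solution for Inverse Problem 1}

\bigskip

In this section, we combine Theorems~\ref{thm:real} and~\ref{thm:step}. Suppose first that $M_0$ is regular at zero.

\medskip

{\bf Algorithm 1.} Let $M_0$, a number $s > 2$ and a complex function $q_0 \in L(0, X_0)$ be given.
\begin{enumerate}
\item Continue $q_0$ to a model potential $q^0$ which is smooth for $x > X_0$, and smooth everywhere if $q_0 \in C^{\iy}[0, X_0]$.
Choose $r_0$ so that its state at infinity is $r_0$-admissible. Put $r_n := 2^n r_0$, $x_{-1} := X_0$ and $n := 0$.
\item The state at infinity of $q^n$ is $r_n$-admissible. Find a chain for it by Theorem~\ref{thm:step}.
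\item Apply Theorem~\ref{thm:real} to this chain, with $\Pi = \{ |\Re \la|, |\Im \la| \le 2 r_{n+1} \}$, and put $x_n := X$, $q^{n+1} := \tilde q$.
Take $x_n > x_{n-1} + 1$ so large that the state of $q^n$ at $x_n$ is $r_n$-admissible and has at least half of the mass at infinity.
Take $\eta$ so small that the state at infinity of $q^{n+1}$ is $r_{n+1}$-admissible, its mass is more than twice that for $q^n$,
and $\beta + \eta < C_* r_n^{-2}$.
\item Put $n := n + 1$ and return to step 2.
\end{enumerate}

We have $q^{n+1} = q^n$ on $[0, x_n]$, and $x_n \to \iy$. So the algorithm defines a potential $q = \lim q^n$ on the half-line.

\begin{thm} \label{thm:main}
Let $M_0$ be any meromorphic function in $\mathbb{C}$. Let $X_0 > 0$ and $s > 2$, and let $q_0 \in L(0, X_0)$ be any complex function.
Then there is a potential $q \in \mathcal{D}$ with the Weyl function $M_0$ such that
$$
    q = q_0 \ \mbox{on } (0, X_0), \qquad q \in C^{\iy}(X_0, \iy), \qquad q(x) = O(x^s), \quad x \to \iy.
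$$
If $q_0 \in C^{\iy}[0, X_0]$, then $q \in C^{\iy}[0, \iy)$.
\end{thm}

\begin{proof}
1. Adding a constant to the potential shifts the argument of the Weyl function. So we may assume that $M_0$ is regular at zero.
Let $q$ be produced by Algorithm 1. Its smoothness and growth follow from $(i_1)$.

By step 3, the masses $\si_n := \si(x_n)$ tend to infinity. Since $q = q^{n+1}$ on $[0, x_{n+1}]$, property $(i_3)$ gives
$$
    \si(x) \int_x^{x_{n+1}} |\psi|^2 \, dt < C_* r_n^{-2}, \qquad x_n \le x \le x_{n+1}.
$$
The function $\si(x)$ increases, so for the same $x$
$$
    \si(x) \int_x^{\iy} |\psi|^2 \, dt \le C_* \sum_{j \ge n} r_j^{-2} \le 2 C_* r_n^{-2}.
$$
Thus Lemma~\ref{lem:comp} applies. We conclude that $q \in \mathcal{D}$ and that $L^{-1} = K$ is bounded.

2. It remains to identify the Weyl function. Let $|\la| \le r_0$ be so small that $\la$ is neither a pole of $M_0$ nor an eigenvalue of $L$.
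Let $K_n$ be the compression of $K$ to $L_2(0, x_n)$, and let $\| \cdot \|_n$ be the norm in this space.
Integrating the equations \eqref{Z} for $Z_1$ from $0$ and for $Z_2$ from $x_n$, we get
\begin{equation} \label{inteq}
    u = \psi + \la K_n u + Z_2(x_n, \la) \vv \quad \mbox{on } (0, x_n).
\end{equation}
The state at $x_n$ is $r_n$-admissible. Therefore
$$
    |Z_2(x_n, \la)| \le \frac{|\la|}{r_0^2 \si_n} |Z_1(x_n, \la)| \le \frac{|\la|}{r_0^2 \si_n} \bigl( 1 + |\la| \si_n^{1/2} \| u \|_n \bigr).
$$
Since $\| \vv \|_n = \si_n^{1/2}$, relation \eqref{inteq} yields
$$
    \| u \|_n \le \| \psi \| + |\la| r_0^{-2} \si_0^{-1/2} + \bigl( |\la| \, \| K \| + |\la|^2 r_0^{-2} \bigr) \| u \|_n.
$$
For small $|\la|$, the last coefficient is less than $1/2$, so $\| u \|_n$ is bounded uniformly in $n$. Hence $u = C + M_0 S$ belongs to
$L_2(0, \iy)$ and is the Weyl solution. Thus $M = M_0$ near zero. Both functions are meromorphic, so they coincide everywhere.
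\end{proof}

\begin{cor} \label{cor:two}
Let $\{ \la_n \}$ and $\{ \mu_n \}$ be any two sequences of complex numbers with no common terms and no finite limit points.
Repetitions are allowed. Then there is a potential $q \in \mathcal{D}$ for which these sequences are the Dirichlet and the Neumann
eigenvalues, counted with algebraic multiplicities. This potential can be prescribed arbitrarily on any bounded interval.
\end{cor}

\begin{proof}
Take entire functions $\Delta_0$ and $\Delta_1$ with these zeros. Apply Theorem~\ref{thm:main} to $\Delta_1 / \Delta_0$ and use
Lemma~\ref{lem:spec}.
\end{proof}

{\it Example.} The potential $x^2$ has the Weyl function $-2 \, \Gamma(\frac{3 - \la}{4}) / \Gamma(\frac{1 - \la}{4})$.
By Theorem~\ref{thm:main}, the same function belongs to a smooth potential $q \in \mathcal{D}$ which vanishes on $[0, 1]$ and is $O(x^3)$.
By Lemma~\ref{lem:spec}, the two potentials have the same eigenvalues for every boundary condition at zero. In particular, the spectrum of $L(q)$ is
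$3, 7, 11, \dots$. By Theorem~\ref{thm:uniq}, the resolvent of $L(q)$ violates the bound \eqref{tame} on every ray
$\arg \la \in (0, 2\pi)$, for every $c$.

\medskip

{\it Remark.} In the pencil $Y'' + (\rho^2 I + 2 i \rho Q_1 + Q_0) Y$ of \cite{BF}, take $Q_1 = 0$ and $Q_0 = -q I$, and define the Weyl solution by
square integrability. We see that the uniqueness theorem of \cite{BF} does not extend to coefficients of polynomial growth, for any
size of the matrices. We do not know whether the restriction $s > 2$ in Theorem~\ref{thm:main} can be relaxed. Bounded potentials are covered by
Theorem~\ref{thm:uniq}.

\bigskip

{\large \bf Appendix}

\bigskip

We prove Theorem~\ref{thm:real}. {\it Step 1} reduces the equation to one with a bounded control. {\it Step 2} moves its Cauchy data to
a desired position, and {\it Step 3} reproduces one vector of the chain. These pieces are assembled in {\it Step 4}.
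For $z, z' \in \mathbb{C}^2$, we write $[z, z'] = z_1 z_2' - z_2 z_1'$.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
{\bf Step 1.} Make the Liouville substitution
$$
    \theta = \frac{(1 + x)^{\kappa + 1}}{\kappa + 1}, \qquad (\psi(x), \vv(x)) = k(x)^{-1/2} Y(\theta), \qquad q = q_* + k^2 (Q(\theta) + 1).
$$
Then $Y'' = Q Y$ and $[Y, Y'] = 1$, the primes now denoting derivatives in $\theta$. System \eqref{can} becomes
$$
    \frac{dZ}{d\theta} = \la \, p(\theta) N(Y(\theta)) Z, \qquad p(\theta) = k^{-2} = \mbox{const} \cdot \theta^{-2\kappa / (\kappa + 1)}.
$$
The integrals of $|\psi|^2 dx$ and $|\vv|^2 dx$ become those of $p |Y_1|^2 d\theta$ and $p |Y_2|^2 d\theta$.
The weight $p$ is integrable at infinity, because $\kappa > 1$.

For the given model potential, $Q = -1$ for large $\theta$. So the Cauchy data $(Y, Y')$ are the same at all large points
$\Theta \in 2 \pi \mathbb{Z}$. We will change $Q$ on an interval which starts at such a point $\Theta$, and then let $\Theta \to \iy$.

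{\bf Step 2.} Let Cauchy data $(z, z')$ with $[z, z'] = 1$ and a vector $y \in \mathbb{C}^2$ be given. We claim that a piecewise constant $Q$
on a finite interval takes $(z, z')$ to data $(w, w')$ with $(w + w')/2$ arbitrarily close to $y$.

We may assume that $y \ne 0$. Choose $z^2$, linearly independent of $z$, with $[z^2, 2y] = 1$. Then choose $z^1$ with $[z, z^1] = [z^1, z^2] = 1$.
Let $Y$ run along the broken line $z, z^1, z^2$, spending unit time on each edge. Assign to it the incoming derivative $z'$ at $z$ and the outgoing derivative
$2y - z^2$ at $z^2$. Then $[Y, Y'] = 1$ throughout. Hence, at each of the three vertices, the jump of $Y'$ equals $\gamma Y$ for some $\gamma \in \mathbb{C}$.
Put $Q = 0$ on the edges, and replace each jump by an interval of length $h$ on which $Q = \gamma / h$. As $h \to 0$, the final data tend to
$(z^2, 2y - z^2)$. This proves the claim.

{\bf Step 3.} Start from data $(w, w')$, and put $\xi = (w + w')/2$ and $\zeta = (w - w')/2$. Take $Q = 1$ for a time $t \ge 1$, then $Q = -1$ for the time
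$\pi/2$, and then $Q = 1$ for the time $t$ again. In terms of the local variable $v$ on each of these three intervals, $Y$ equals
$$
    e^{v} \xi + e^{-v} \zeta, \qquad e^t (\cos v + \sin v) \xi + e^{-t} (\cos v - \sin v) \zeta, \qquad e^{t - v} \xi - e^{v - t} \zeta,
$$
respectively. The final data are $(w', -w)$, which do not depend on $t$. On the whole piece, $Y = f_t \xi + O(1)$ uniformly in $t$, where $f_t$ is a positive
function and $\int f_t^2 \, d\theta \asymp e^{2t}$.

Choose $t$ from the condition $p(\Theta) \int f_t^2 \, d\theta = 1$. Then $t = O(\log \Theta)$. Suppose that the piece lies within a distance
$O(\log \Theta)$ of $\Theta$. Then $p(\theta) / p(\Theta) \to 1$ on it, and so
$$
    \int p f_t^2 \, d\theta \to 1, \qquad \int p \, |Y - f_t \xi|^2 \, d\theta \to 0, \qquad \Theta \to \iy.
$$
By the Cauchy--Schwarz inequality, $\int p \, \| N(Y) - f_t^2 N(\xi) \| \, d\theta \to 0$. Since $N(\xi)^2 = 0$, Gronwall's lemma shows that the transfer matrix
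over the piece tends to $I + \la N(\xi)$ locally uniformly. The integrals of $|\psi|^2$ and $|\vv|^2$ over it tend to $|\xi_1|^2$ and $|\xi_2|^2$.

{\bf Step 4.} Let $y_1, \dots, y_n$ be the given chain. Starting from $\Theta$, apply Step 2 with $y = y_j$ and then Step 3, for $j = \overline{1, n}$ in turn.
After that, put $Q = -1$ again. The vectors $\xi^j$ which arise in Step 3 can be made as close to $y_j$ as we wish. The transfer matrix, the final mass
and the cost of a chain depend continuously on its vectors. So it is enough to prove the theorem for the chain $\xi^1, \dots, \xi^n$, with $\eta/2$ in place of $\eta$.

The final data of Step 3 do not depend on $t$. Hence the pieces from Step 2, and the Cauchy data after the last piece, do not depend on $\Theta$.
It follows that the total length of the insertion is $O(\log \Theta)$, and that $|Q|$ is bounded by a constant independent of $\Theta$. It also follows that
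$\int p \, |Y|^2 \, d\theta$, taken over the pieces from Step 2, over $[\Theta - 1, \Theta]$ and over the final half-line, tends to zero.

Let $X$ correspond to $\theta = \Theta - 1$, and let $\Theta \to \iy$. By Step 3, the transfer matrix over $[X, \iy)$ tends to that of the chain.
The transfer matrix and the mass over $[0, X]$ tend to those of $q$ over the whole half-line. This gives $(i_2)$, by the continuity of the action.

For $x$ in the $j$-th pair of pieces, the two factors in $(i_3)$ exceed the two factors in \eqref{cost}, taken with $k = j$, by at most $o(1)$.
The same holds with $k = 1$ before the first pair, and after the last pair the second factor is $o(1)$. This gives $(i_3)$.
Next, $|\tilde q(x)| \le \mbox{const} \cdot (1 + x)^{2\kappa}$ for $x \ge X$, with a constant independent of $\Theta$. Since $2 \kappa < s$, the bound in $(i_1)$
holds for large $\Theta$.

Finally, fix $\Theta$ and mollify $Q$ near its finitely many jumps. This does not increase $\sup |Q|$. It changes $Y$ by an arbitrarily small amount, uniformly on
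$[\Theta - 1, \iy)$. So all three properties hold for the resulting smooth insertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Borg} G. Borg, Uniqueness theorems in the spectral theory of $y'' + (\la - q(x)) y = 0$,
Den 11te Skandinaviske Matematikerkongress, Trondheim, 1949, 276--287.

\bibitem{Mar} V. A. Marchenko, Sturm--Liouville Operators and Applications, Birkh\"auser, Basel, 1986.

\bibitem{GL} I. M. Gelfand, B. M. Levitan, On the determination of a differential equation from its spectral function,
Izv. Akad. Nauk SSSR Ser. Mat. 15 (1951), 309--360.

\bibitem{LG} B. M. Levitan, M. G. Gasymov, Determination of a differential equation by two of its spectra,
Russian Math. Surveys 19 (1964), no. 2, 1--63.

\bibitem{Sim} B. Simon, A new approach to inverse spectral theory, I. Fundamental formalism, Ann. of Math. 150 (1999), 1029--1057.

\bibitem{GS} F. Gesztesy, B. Simon, On local Borg--Marchenko uniqueness results, Comm. Math. Phys. 211 (2000), 273--287.

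\bibitem{Ben} C. Bennewitz, A proof of the local Borg--Marchenko theorem, Comm. Math. Phys. 218 (2001), 131--132.

\bibitem{Sims} A. R. Sims, Secondary conditions for linear differential operators of the second order, J. Math. Mech. 6 (1957), 247--285.

\bibitem{BMEP} B. M. Brown, D. K. R. McCormack, W. D. Evans, M. Plum, On the spectrum of second-order differential operators
with complex coefficients, Proc. R. Soc. Lond. A 455 (1999), 1235--1257.

\bibitem{DG} J. Derezi\'nski, V. Georgescu, One-dimensional Schr\"odinger operators with complex potentials,
Ann. Henri Poincar\'e 21 (2020), 1947--2008.

\bibitem{FY01} G. Freiling, V. Yurko, Inverse Sturm--Liouville Problems and Their Applications, Nova Science, New York, 2001.

\bibitem{BPW} B. M. Brown, R. A. Peacock, R. Weikard, A local Borg--Marchenko theorem for complex potentials,
J. Comput. Appl. Math. 148 (2002), 115--131.

\bibitem{FY07} G. Freiling, V. Yurko, An inverse problem for the non-selfadjoint matrix Sturm--Liouville equation on the half-line,
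J. Inverse Ill-Posed Probl. 15 (2007), 785--798.

\bibitem{BF} N. Bondarenko, G. Freiling, An inverse problem for the quadratic pencil of non-self-adjoint matrix operators on the half-line,
J. Inverse Ill-Posed Probl. 22 (2014), 467--495.

\bibitem{PS} A. Pushnitski, F. \v{S}tampach, The Borg--Marchenko uniqueness theorem for complex potentials, arXiv:2503.03248.

\bibitem{dB} L. de Branges, Hilbert Spaces of Entire Functions, Prentice-Hall, Englewood Cliffs, 1968.

\bibitem{CE} R. S. Chisholm, W. N. Everitt, On bounded integral operators in the space of integrable-square functions,
Proc. Roy. Soc. Edinburgh Sect. A 69 (1971), 199--204.

\bibitem{Muck} B. Muckenhoupt, Hardy's inequality with weights, Studia Math. 44 (1972), 31--38.

\bibitem{Mos} J. Moser, Finitely many mass points on the line under the influence of an exponential potential -- an integrable system,
Lecture Notes in Phys. 38, Springer, Berlin, 1975, 467--497.

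\bibitem{Bog} S. B\"ogli, Schr\"odinger operator with non-zero accumulation points of complex eigenvalues,
Comm. Math. Phys. 352 (2017), 629--639.

\end{thebibliography}

\end{document}
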